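\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\reach}{\textsc{Reachability}}
\newcommand{\conv}{\textsc{Convergence}}
\newcommand{\allconv}{\textsc{Convergence Guarantee}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\env}[2]{\langle #1\rangle_{#2}}
\newcommand{\ite}[3]{(#1\mathrel{?}#2:#3)}
\newcommand{\op}[1]{\ensuremath{\mathsf{#1}}}

\title{Reachability and Convergence of Synchronous Dynamical Systems\\ Are PSPACE-Complete on Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Boolean synchronous dynamical system, every node of a network stores one bit and repeatedly updates it from the bits of its in-neighbours. Eiben, Ganian, Hamm and Korchemna proved that reachability and convergence in such systems are \PSPACE-complete on networks of treewidth $2$ and maximum in-degree $3$.

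We show that both problems are \PSPACE-complete already on paths. Reachability is \PSPACE-complete even on \emph{directed} paths, that is, at treewidth $1$ and in-degree $1$. For convergence we use paths with arcs in both directions; the resulting in-degree $2$ is optimal at treewidth $1$. We also show that deciding convergence from every starting configuration is \PSPACE-complete on trees of bounded degree. This answers both questions on treewidth posed by Eiben et al.
\end{abstract}

\section{Introduction}

Synchronous dynamical systems (SyDS), also known as synchronous Boolean networks, are a standard model for processes that spread through a network. Each node of a directed graph holds a bit. In every time step, all nodes simultaneously replace their bit by a fixed function of that bit and the bits of their in-neighbours. Three decision problems describe the long-term behaviour of such a system. \reach\ asks whether one given configuration leads to another, \conv\ asks whether a given configuration leads to a fixed point, and \allconv\ asks whether every configuration does.

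All three problems are \PSPACE-complete in general~\cite{Barrett,Chistikov}, and a series of papers has looked for the simplest networks on which they stay hard. Barrett et al.~\cite{Barrett} proved hardness of \reach\ for large constant treewidth and degree, and Rosenkrantz et al.~\cite{Rosenkrantz} proved it for acyclic networks. The closest result to ours is due to Eiben et al.~\cite{Eiben}: \reach\ and \conv\ are \PSPACE-complete at treewidth $2$ and in-degree $3$. Their network is a tree that merges many counters, together with a control node adjacent to all other nodes. They also showed that a directed path can have an exponential period, and used such paths as the counters.

Over larger state domains, hardness on a line is classical, since a cellular automaton can simulate a Turing machine~\cite{Sutner}. Over the Boolean domain that simulation is not available, because a single bit has to serve both as the memory of a node and as the only channel through it. Boolean SyDS on paths are exactly the non-uniform elementary cellular automata, for which Adak, Mukherjee and Das~\cite{Adak} gave a reachability algorithm with exponential worst-case running time.

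\smallskip
\noindent\textbf{Contribution.}\quad
We first show that a single directed path can evaluate an arbitrary quantified Boolean formula.

\begin{theorem}\label{thm:reach}
\reach\ is \PSPACE-complete on SyDS whose network is a directed path.
\end{theorem}

Treewidth, pathwidth, bandwidth, in-degree and out-degree all equal $1$ here, and lowering any of them leaves a network without arcs. Apart from a constant first node, we use only two local functions: exclusive or, and ``my in-neighbour is $1$ and I am $0$''. The main difficulty is that a path has no side inputs. We store the program in the initial states of long runs of exclusive-or nodes, but these runs also take prefix sums of everything that passes through them. Most of the proof is concerned with making these prefix sums harmless.

\conv\ is easy on directed paths, so hardness requires information to flow back. We provide this flow inside the path itself.

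\begin{theorem}\label{thm:conv}
\conv\ is \PSPACE-complete on SyDS whose network is a path with arcs in both directions, and in particular at treewidth $1$ and maximum in-degree $2$. At treewidth $1$ and maximum in-degree $1$, it is solvable in polynomial time.
\end{theorem}

For \allconv, Eiben et al.~\cite{Eiben} asked for the exact complexity at bounded treewidth. They also asked whether their fixed-parameter algorithm for treedepth plus in-degree extends to treewidth plus in-degree. Our last result answers the first question, and answers the second negatively unless $\mathsf{P}=\PSPACE$.

\begin{theorem}\label{thm:all}
\allconv\ is \PSPACE-complete on SyDS whose underlying graph is a tree of maximum degree $28$.
\end{theorem}

Table~\ref{tab:results} compares these results with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Previously & \PSPACE-complete on\\
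\midrule
\reach & \PSPACE-c., treewidth $2$, in-degree $3$~\cite{Eiben} & \textbf{directed paths}\\
\conv & \PSPACE-c., treewidth $2$, in-degree $3$~\cite{Eiben} & \textbf{paths}\\
\allconv & $\mathsf{coNP}$-hard, constant treewidth~\cite{Rosenkrantz,Eiben} & \textbf{bounded-degree trees}\\
\bottomrule
\end{tabular}
\caption{Earlier lower bounds and our results (in bold).}
\label{tab:results}
\end{table}

\section{Preliminaries}

Bits are elements of $\mathbb{F}_2$, so $+$ on bits is exclusive or. The expression $\ite{a}{b}{c}$ equals $b$ if $a=1$ and $c$ if $a=0$.

\paragraph{Synchronous Dynamical Systems.}
A SyDS consists of a directed graph, its \emph{network}, and a Boolean \emph{local function} for each node $v$, whose arguments are the states of $v$ and of its in-neighbours. Our in-degrees are bounded, so local functions can be given as truth tables. A \emph{configuration} assigns a bit to each node, and its \emph{successor} is obtained by applying all local functions at once. A \emph{fixed point} is a configuration equal to its successor. As in~\cite{Eiben}, treewidth refers to the underlying simple undirected graph. Thus treewidth at most $1$ means that this graph is a forest.

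In \reach\ we are given a SyDS with a starting and a target configuration, and ask whether repeatedly taking successors leads from the former to the latter. In \conv\ we are given a SyDS with a starting configuration, and ask whether it leads to some fixed point. In \allconv\ we are given only a SyDS, and ask whether every configuration leads to a fixed point.

All three problems are in \PSPACE, since it suffices to simulate $2^n$ steps of an $n$-node system. Our reductions start from the \PSPACE-complete problem of deciding the truth of a quantified Boolean formula $\Phi=Q_\nu x_\nu\cdots Q_1x_1\,\varphi$ with $\nu\ge1$~\cite{SM}.

\paragraph{Streams.}
A \emph{stream} is a sequence of bits $x[0],x[1],\dots$, identified with the power series $x(z)=\sum_t x[t]z^t$ over $\mathbb{F}_2$. Boolean connectives act on streams entrywise, and $b\setminus a$ denotes $b\wedge\neg a$. The all-one stream is $\one$, and $\Sigma x=x/(1+z)$ is the stream of prefix sums $x[0]+\dots+x[t]$.

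A stream $x$ is \emph{$p$-periodic} if $x[t+p]=x[t]$ for all $t\geq 0$, or equivalently if $(1+z^p)x$ is a polynomial of degree less than $p$. It is \emph{eventually $p$-periodic} if $(1+z^p)x$ is a polynomial. The latter property is preserved by sums and by multiplication with polynomials. We often use that $(1+z)^p=1+z^p$ when $p$ is a power of two.

\section{Cascades and Hardness for Directed Paths}

It is convenient to ignore the delay of one step per arc. A \emph{cascade} is a sequence of $n$ nodes, each with a function $g_i$ and an initial bit $\varepsilon_i$. Its streams $y_1,\dots,y_n$ are defined by $y_0=0$ and
\[
y_i[t]=g_i\bigl(y_{i-1}[t],\,y_i[t-1]\bigr)\quad(t\ge0),\qquad y_i[-1]=\varepsilon_i .
\]
The last stream is the \emph{output}. There are two kinds of nodes:
\begin{itemize}
\item a \emph{sum node} has $g_i(a,b)=a+b$ and any $\varepsilon_i$, so that $y_i=(y_{i-1}+\varepsilon_i)/(1+z)$;
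\item an \emph{inhibitor} has $g_i(a,b)=a\wedge\neg b$ and $\varepsilon_i=0$.
\end{itemize}
Inhibitors and negated sum nodes are also the components of the path counter in~\cite{Eiben}. All our reductions rest on the following theorem.

\begin{theorem}\label{thm:cascade}
Given $\Phi$, one can compute in polynomial time
\begin{enumerate}
\item[(a)] a cascade whose streams are periodic with least common period $\Pi$, say, and whose output has an odd number of ones among its first $\Pi$ entries if and only if $\Phi$ is true;
\item[(b)] a cascade with $y_1=\one$ whose output contains two consecutive ones if and only if $\Phi$ is true.
\end{enumerate}
\end{theorem}

We pass through two intermediate models. A \emph{stream circuit} is a list of streams, called \emph{wires}. The first wire is $\one$, and each further wire is specified as $b\setminus a$ or as $\Sigma a$ for earlier wires $a,b$. Every Boolean connective can be expressed with constantly many wires.

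As in~\cite{Rosenkrantz,Eiben}, we evaluate $\Phi$ while a counter runs through all assignments. Our only form of memory is $\Sigma$, which cannot be overwritten. We therefore compute each value twice so that it cancels, in the spirit of Bennett's reversible computation~\cite{Bennett}.

\begin{lemma}\label{lem:circuit}
Let $N=4^\nu$. One can compute in polynomial time a stream circuit in which all wires are $N$-periodic, some wire $\ell$ has exactly one $1$ among its first $N$ entries, and the last wire $o$ equals $\ell$ if $\Phi$ is true and $0$ otherwise.
\end{lemma}

\begin{proof}
For $0\le i<2\nu$, let $\beta_i[t]=\lfloor t/2^i\rfloor\bmod 2$. Put $\kappa_i=\beta_0\wedge\dots\wedge\beta_{i-1}$, with $\kappa_0=\one$. Then $\beta_i=\kappa_i+\Sigma\kappa_i$, so the $\beta_i$ can be built in turn using only $N$-periodic wires.

These wires give the $\nu$ lowest base-$4$ digits of $t$, which we number $1,\dots,\nu$ starting from the least significant. At time $t$, assign to $x_i$ the parity of digit $i$. Let $\ell_i[t]=1$ if and only if digits $1,\dots,i$ all equal $1$. We build wires $w_0,\dots,w_\nu$ such that $w_i[t]=1$ if and only if $\ell_i[t]=1$ and $Q_ix_i\cdots Q_1x_1\,\varphi$ holds under the assignment at time $t$. The wires $\ell_i$ and $w_0$ are Boolean combinations of the $\beta_i$.

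Suppose that $w_{i-1}$ has been built, and consider a time interval $[s4^i,(s+1)4^i)$. The wire $\ell_{i-1}$ is $1$ at exactly four times in this interval, at which digit $i$ is $0,1,2,3$. There $w_{i-1}$ takes the values $\alpha_0,\alpha_1,\alpha_0,\alpha_1$, where $\alpha_b$ is the truth value of $Q_{i-1}x_{i-1}\cdots Q_1x_1\,\varphi$ for $x_i=b$. Elsewhere in the interval it is $0$. Hence $\Sigma w_{i-1}$ vanishes at the end of each such interval, and is $N$-periodic.

The wire $\ell_i$ marks the second of the four times. At that time $w_{i-1}$ equals $\alpha_1$ and $w_{i-1}+\Sigma w_{i-1}$ equals $\alpha_0$. So we can take
\[
w_i=\ell_i\wedge\bigl((w_{i-1}+\Sigma w_{i-1})\circ w_{i-1}\bigr),
\]
where $\circ$ is $\vee$ if $Q_i=\exists$ and $\wedge$ if $Q_i=\forall$. Finally, set $\ell=\ell_\nu$ and $o=w_\nu$.
\end{proof}

In the second model, summation is compulsory. A \emph{summing program} starts with a list of \emph{registers} holding input streams, and performs steps $1,\dots,E$. In each step, the content $x$ of \emph{every} register is replaced by $\Sigma x$. In each step except the last, a new register with content $b\setminus a$ is then appended, where $a$ and $b$ are the current contents of two specified registers. The \emph{result} is the final content of the newest register.

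\begin{lemma}\label{lem:program}
One can compute in polynomial time a summing program and a power of two $P$ with $E<P\le 2E$ such that the inputs are $P$-periodic, all register contents are $NP$-periodic, some register content has least period $NP$, and the result is $o(z^P)$.
\end{lemma}

\begin{proof}
For a stream $w$ and $0\le e<P$, define the \emph{encoding} $\env{w}{e}=(1+z)^e\,w(z^P)$. Its entry at position $sP+\tau$, for $0\le\tau<P$, is $w[s]\binom{e}{\tau}\bmod 2$. Consequently,
\begin{equation}\label{eq:env}
\env{b}{e}\setminus\env{a}{e}=\env{b\setminus a}{e},\qquad
\Sigma\env{w}{e}=\env{w}{e-1}\ \ (e\ge1),\qquad
\Sigma\env{w}{0}=\env{\Sigma w}{P-1}.
\end{equation}
The last identity follows from $1/(1+z)=(1+z)^{P-1}/(1+z^P)$. Note also that $\env{w}{P-1}$ repeats each entry of $w$ exactly $P$ times.

We spend one step on each wire $b\setminus a$ of the circuit from Lemma~\ref{lem:circuit}, three steps on each wire $\Sigma a$, and add the last step. This fixes $E$ and $P$. The inputs are $\env{\one}{E}$ and the streams $h_j=\env{\one}{E}+\env{\one}{j}$ for $1\le j<E$. We maintain that after step $j$, each wire $w$ treated so far has a register containing $\env{w}{E-j}$. By~\eqref{eq:env}, summation preserves this invariant, and a wire $b\setminus a$ can be added in one step.

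A wire $\Sigma a$ is added in steps $j,j+1,j+2$ as follows.
\begin{itemize}
\item In step $j$, the register of $h_j$ contains $\env{\one}{E-j}+\env{\one}{0}$. We append
\[
\env{a}{E-j}\setminus\bigl(\env{\one}{E-j}+\env{\one}{0}\bigr)=\env{a}{0}.
\]
\item In step $j+1$, this new register contains $\env{\Sigma a}{P-1}$. We append
\[
\env{\one}{E-j-1}\setminus\env{\Sigma a}{P-1}=\env{\neg\Sigma a}{E-j-1}.
\]
\item In step $j+2$, we append $\env{\one}{E-j-2}\setminus\env{\neg\Sigma a}{E-j-2}=\env{\Sigma a}{E-j-2}$.
\end{itemize}

The result is $\env{o}{0}=o(z^P)$. There are fewer than $P$ summations. So by~\eqref{eq:env}, each register content is a sum of encodings of wires, of negated wires and of the $2$-periodic stream $\Sigma\one$. All of these are $NP$-periodic. An encoding of $\ell$ is nonzero in exactly one out of every $N$ blocks of length $P$, so its least period is $NP$.
\end{proof}

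We now interleave all registers into one stream and let a cascade execute the program.

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Take the program from Lemma~\ref{lem:program}, and let $k$ be its final number of registers. Let $d$ be the least power of two with $d\ge 2k+2$, and put
\[
K=16d,\quad H=2dP,\quad W=4KP,\quad M=HW,\quad \Lambda=2KPM,\quad \Pi=N\Lambda .
\]
These are powers of two, and all but $\Pi$ are polynomially bounded. We view a stream $x$ as an array of $M$ streams, called \emph{tracks}. For $0\le r<H$ and $0\le\gamma<W$, the track in \emph{row} $r$ and \emph{column} $\gamma$ is $T\mapsto x[TM+rW+\gamma]$.

\paragraph{Stages.}
A run of $s$ sum nodes with initial bits $\varepsilon_1,\dots,\varepsilon_s$ maps $x$ to $(x+m)/(1+z)^s$, where $m=\sum_i\varepsilon_i(1+z)^{i-1}$. By solving a triangular linear system, we can make $m$ any polynomial of degree less than $s$.

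A \emph{stage} consists of $M-\delta$ sum nodes with initial bits $0$, where $\delta\in\{0,1,W,dW\}$, followed by $M$ further sum nodes and one inhibitor. On input $x$, its inhibitor receives
\[
\frac{\lambda\,x}{(1+z^M)^2}+\frac{m}{1+z^M},
\qquad\text{where }\lambda=\begin{cases}1&\text{if }\delta=0,\\ 1+z^{\delta}&\text{otherwise,}\end{cases}
\]
and $m$ is any polynomial of degree less than $M$. In terms of tracks, a stage does the following.
\begin{enumerate}
\item It multiplies every track by $U=(1+z)^{-2}$.
\item If $\lambda\ne1$, it adds a copy of the array shifted right by one column, or down by $1$ or $d$ rows. (Bits shifted past the last row reappear in the top rows at the next value of $T$, in the same column.)
\item It adds $\one$ to a set of tracks of our choice, the \emph{mask}.
\item It applies the inhibitor.
\end{enumerate}
Column $0$ will always be zero. The inhibitor therefore acts on each row separately, from left to right, and starts afresh after each track on which it outputs zero. Thus it acts on consecutive tracks by
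\begin{equation}\label{eq:inh}
(0,a,b)\mapsto(0,a,b\setminus a),\qquad
(0,a,a)\mapsto(0,a,0),\qquad
(0,\one,a,b)\mapsto(0,\one,0,b).
\end{equation}

\paragraph{Operations.}
A mask stays in the stream after it has been used, so we must move it out of the way. We maintain a \emph{current column} $c$ and a set $C$ of \emph{debris columns}, with the following invariant between operations:
\begin{quote}
The elements of $C$ are at most $c-4$ and differ pairwise by at least $3$. All tracks outside the columns $C\cup\{c,c+1\}$ are zero.
\end{quote}
The tracks in columns $c$ and $c+1$ are the \emph{data}. Initially $c=W/2$ and $C=\emptyset$. We describe the effect of each operation on the data up to the factor $U$ per stage.

A \emph{sweep} is a stage with $\lambda=1$ whose mask consists of all tracks in the columns $\gamma-1$ with $\gamma\in C$. Suppose that the elements of $C$ are less than $c$ and differ pairwise by at least $3$. By the third rule in~\eqref{eq:inh}, a sweep then clears each column $\gamma\in C$ and fills column $\gamma-1$ with $\one$. We accordingly replace $C$ by $C-1$. The data are unaffected if no row has two nonzero data tracks, which will be the case in every sweep.

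We use four operations.
\begin{description}
\item[\op{Wait}] is a stage with $\lambda=1$ and empty mask. We use it only when column $c+1$ is zero, so it leaves the data unchanged.
\item[$\op{Copy}(s)$,] for $s\in\{1,d\}$, is a stage with $\lambda=1+z^{sW}$ and empty mask. It adds each data track to the track $s$ rows below. If a row then has data $(a,b)$, they become $(a,b\setminus a)$.
\item[$\op{Erase}(R)$] is a stage with $\lambda=1$ whose mask consists of column $c-1$ in the rows of $R$. Then $c-1$ is added to $C$, and three sweeps follow. In the rows of $R$, data $(a,b)$ become $(0,b)$. The other rows will have at most one nonzero data track, and are unchanged.
\item[$\op{Shift}(R)$] is defined like $\op{Erase}(R)$, but with $\lambda=1+z$ in its first stage. We use it only when column $c+1$ is zero. Data $(a,0)$ reach the first inhibitor as $(a,a)$, and so become $(0,a)$ in the rows of $R$ and $(a,0)$ in the other rows.
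\end{description}
The stated effects are instances of~\eqref{eq:inh}. To see that the invariant is preserved, note that a vertical shift keeps debris in its columns. A horizontal shift duplicates a debris column $\gamma$ into column $\gamma+1\le c-3$, and the inhibitor removes the duplicate by the second rule in~\eqref{eq:inh}. A new debris column $c-1$ is at distance at least $3$ from the old ones, and the three sweeps move it to $c-4$.

\paragraph{Executing the program.}
We store a register content $x$ as the track $x(z^{2K})$. The registers form a \emph{stack}: they occupy rows $r,r+2,r+4,\dots$ of column $c$ for some $r$, with the newest register in the top row $r$. Initially the stack holds the inputs, $r=0$, and all other tracks are zero. This stream is $\Lambda$-periodic, so a run of $\Lambda$ sum nodes produces it from $y_0=0$.

We can \emph{push} a copy of any entry of a stack with at most $k$ entries as follows. Apply $\op{Copy}(d)$, which creates a second stack starting in row $r+d$. Erase the first stack, except for the chosen entry. That entry lies in a row at most $r+d-4$. As long as no two occupied rows are adjacent, $\op{Copy}(1)$ duplicates each entry into an empty row, and one \op{Erase} lets us keep either the original or the duplicate of each entry. In this way we move the chosen entry down one row at a time, leaving the others in place, until it reaches row $r+d-2$. A push takes at most $5d$ stages.

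Each step $j<E$ of the program is executed by a \emph{round} of exactly $K$ stages. Suppose that the step appends $b\setminus a$.
\begin{enumerate}
\item[(i)] If $j>1$, tidy up after the previous round as described below. Then use as many \op{Wait} operations as are needed to give the round exactly $K$ stages.
\item[(ii)] Push $b$, push $a$, and move this copy of $a$ down by one more row. The copies of $a$ and $b$ now lie in rows $r-1$ and $r$, for a new value of $r$, and the stack continues in rows $r+2,r+4,\dots$.
\item[(iii)] Apply \op{Shift} to all rows except $r-1$. The copy of $a$ stays in column $c$, and all other entries move to column $c+1$.
\item[(iv)] Apply $\op{Copy}(1)$. Row $r$ receives $(a,b)$, which becomes $(a,b\setminus a)$. No other row has two nonzero data tracks.
\end{enumerate}
To \emph{tidy up}, apply \op{Erase} to all rows, increase $c$ by one, and erase the duplicates in rows $r+1,r+3,\dots$. This leaves the old stack with the new register on top. In the last round $E$, we tidy up, wait, and finish with an \op{Erase} of all entries but the top one.

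Apart from waiting, a round needs at most $8+10d+5+4+1\le K$ stages. Since
\[
U^K\,x(z^{2K})=\frac{x(z^{2K})}{1+z^{2K}}=(\Sigma x)(z^{2K}),
\]
the factors $U$ of one round amount to one summation of all registers. The gate in (iv) is evaluated by the last node of the round, after all $K$ factors have been applied. So the rounds execute the program correctly.

The array is large enough. Each push lowers the bottom of the stack by $d$ rows, so the data stay in rows at most $2k-1+2d(E-1)<H$. There are $KE<W/4$ stages, and in each of them $c$ and the debris columns move by at most one. Hence columns $0$ and $W-1$ are never used. The cascade has at most $\Lambda+KE(2M+1)$ nodes and can be computed in polynomial time.

The output consists of the tracks $\one$ in the debris columns and the single data track $o(z^{2KP})$ in column $c$. The debris is $W$-periodic, so it contributes an even number of ones to the first $\Pi$ entries. The data track contributes exactly one $1$ if $\Phi$ is true, and it is zero otherwise.

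\paragraph{Periodicity.}
We first show that the input of every inhibitor is eventually $\Pi$-periodic. In the $i$-th stage of a round, each nonzero data track of this input has the form
\[
U^i\,x(z^{2K})=(1+z)^{2(K-i)}\,(\Sigma x)(z^{2K}),
\]
where $\Sigma x$ is a register content. Such a track is eventually $2KNP$-periodic, and $2KNP\cdot M=\Pi$. The rest of the input consists of debris, its duplicates and the mask. By induction on $i$, in the $i$-th stage of the whole cascade this part becomes a polynomial when multiplied by $(1+z^M)^{2i}$, because the inhibitors only keep or clear entire tracks of it. As $i\le KP$, this multiplier divides $1+z^\Lambda$, and hence $1+z^\Pi$.

For a sum node we have $y_{i-1}=(1+z)y_i+\varepsilon_i$. Going backwards from the next inhibitor therefore shows that the stream of every sum node is eventually $\Pi$-periodic.

Now we show by induction on $i$ that $y_i$ is $\Pi$-periodic. Assume this for $y_{i-1}$. For a sum node, $y_i[t+\Pi]+y_i[t]$ is then independent of $t$; it is eventually zero, so it is always zero. For an inhibitor, $y_i[0]=y_i[\Pi]=0$ because column $0$ is zero, and the recurrence gives $y_i[t+\Pi]=y_i[t]$ for all $t$.

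Finally, some stream has a track $x(z^{2K})$ where $x$ has least period $NP$. That stream is not $\Pi/2$-periodic. Since $\Pi$ is a power of two, it is the least common period. This proves (a).

\paragraph{Proof of (b).}
Append $M$ sum nodes that divide every track by $1+z$ and add $\one$ to all tracks in column $c-1$. Two consecutive ones can now occur only in columns $c-1$ and $c$. They do occur if and only if the data track is nonzero, that is, if and only if $\Phi$ is true. Finally, delete the initial nodes whose stream is zero. The first remaining node is a sum node with initial bit $1$, so its stream is $\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Append one sum node to the cascade from Theorem~\ref{thm:cascade}(a), and let $n$ be the resulting length. For every $t\geq 0$, we have $y_n[t+\Pi]\ne y_n[t]$ if and only if $\Phi$ is true.

Consider the directed path $v_1\to\dots\to v_n$. Give $v_1$ the local function $g_1(0,v_1)$, and give $v_i$ the local function $g_i(v_{i-1},v_i)$ for $i>1$. Start $v_i$ in state $y_i[n-i]$, which is computable in polynomial time. By induction on $t$, the state of $v_i$ at time $t$ is $y_i[t+n-i]$. The target is the starting configuration with the state of $v_n$ flipped.

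If $\Phi$ is true, the target is reached at time $\Pi$. Conversely, suppose that it is reached at time $\tau>0$. The nodes $v_1,\dots,v_{n-1}$ do not depend on $v_n$ and have returned to their starting states. So $y_1,\dots,y_{n-1}$ are eventually $\tau$-periodic. Being periodic, they are $\tau$-periodic, and hence $\Pi$ divides $\tau$. Since $y_n[\tau]\neq y_n[0]$, the formula $\Phi$ is true.
\end{proof}

\section{Convergence on Paths}

The reduction in~\cite{Eiben} stops the system through a control node adjacent to all other nodes. We instead run the cascade at half speed. This leaves some local patterns unused, and these patterns can carry a stop signal backwards along the path.

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:conv}]
Take the cascade from Theorem~\ref{thm:cascade}(b), with streams $y_1,\dots,y_n$. For both kinds of nodes, if $y_i$ is eventually zero then so is $y_{i-1}$. Since $y_1=\one$, every $y_i$ contains infinitely many ones.

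We concatenate $n+1$ gadgets into a path. Gadget $1$ is a \emph{source}. For $2\le i\le n$, gadget $i$ is a sum or inhibitor gadget according to the kind of node $i$. Gadget $n+1$ is a \emph{detector}. Below, the nodes of a gadget are listed from left to right, $p$ is the last node of the preceding gadget, $r$ is the first node of the following gadget, and a prime denotes the next state.
\[
\begin{array}{llll}
\text{source }(q): & q'=\ite{q}{r}{1};\\[2pt]
\text{sum }(u,q): & u'=\ite{u}{q}{p+q}, & q'=\ite{q}{r}{u};\\[2pt]
\text{inhibitor }(u,v,q): & u'=\ite{u}{v}{p\wedge\neg v}, & v'=u\vee(v+q), & q'=\ite{q}{r}{v};\\[2pt]
\text{detector }(u,v,w): & u'=\ite{u}{v}{p}, & v'=u\vee(v\wedge\neg w), & w'=v.
\end{array}
\]
Every node reads only itself and its neighbours on the path. We call $q$ the \emph{port} of its gadget. A port reads $r$ only when it is in state $1$.

The \emph{local time} of the detector is the actual time. The local time of gadget $i\le n$ is that of gadget $i+1$ plus the number of nodes in gadget $i$. Writing $x=y_{i-1}$ and $y=y_i$, we prescribe the following \emph{schedule} for gadget $i$.
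\[
\begin{array}{lll}
\toprule
 & \text{local time }2t & \text{local time }2t+1\\
\midrule
\text{source} & (0) & (1)\\
\text{sum} & (0,\ y[t-1]) & (y[t],\ 0)\\
\text{inhibitor} & (0,\ y[t-1],\ 0) & (y[t],\ y[t-1],\ y[t-1])\\
\text{detector} & (0,\ x[t-1],\ x[t-2]) & (x[t],\ x[t-1],\ x[t-1])\\
\bottomrule
\end{array}
\]
In the last row, $x[-1]$ and $x[-2]$ are read as $0$. The starting configuration is the one scheduled for actual time $0$.

According to the schedule, a gadget sees $p=x[t]$ at local time $2t$ and $p=0$ at local time $2t+1$. Its node $u$ is $0$ at even local times, so a port in state $1$ always sees $r=0$. Substituting into the local functions shows that each scheduled state leads to the next one. For the inhibitor gadget, this uses $y[t]\wedge y[t-1]=0$. For the detector, the step from $2t$ to $2t+1$ uses $x[t-1]\wedge x[t-2]=0$, and the step from $2t+1$ to $2t+2$ uses $x[t]\wedge x[t-1]=0$. The same substitution shows that gadgets $1,\dots,i$ stay on schedule as long as the port of gadget $i$ has not seen $r=1$ while in state $1$, whatever happens further right.

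If $\Phi$ is false, then $y_n$ has no two consecutive ones, and the system follows the schedule forever. The source alternates, so the system does not converge.

If $\Phi$ is true, let $t\ge1$ be least with $y_n[t-1]=y_n[t]=1$. The system follows the schedule up to time $2t+1$, when the detector is in state $(1,1,1)$. The detector then keeps this state regardless of $p$. So the following statement holds for $i=n$.
\begin{quote}
$(*_i)$\quad There is a time $\tau$ such that gadgets $1,\dots,i$ are on schedule up to and including $\tau$, and the first node of gadget $i+1$ is $1$ from $\tau$ on.
\end{quote}

\begin{claim}
If $(*_i)$ holds, then all nodes of gadget $i$ are eventually constantly $1$, and $(*_{i-1})$ holds if $i>1$.
\end{claim}

\noindent\emph{Proof of the Claim.}
Gadgets $1,\dots,i$ stay on schedule up to and including the first time $\tau'\ge\tau$ at which the port $q$ of gadget $i$ is $1$. Such a time exists because $y_i$ has infinitely many ones. From $\tau'$ on, $q$ is constantly $1$. This settles the case $i=1$.

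Let $i>1$. At time $\tau'$ we have $u=0$. The gadgets to the left stay on schedule up to and including the first later time at which $u=1$. It remains to show that this time exists and that gadget $i$ is all-one from then on.

In a sum gadget with $q=1$, we have $u'=u\vee\neg p$. Since $p=0$ at odd local times, $u$ becomes $1$ and stays $1$.

In an inhibitor gadget, $\tau'$ is an odd local time, and $(u,v,q)=(0,1,1)$ at that time. While $u=0$ we have $v'=\neg v$, so $v=0$ at even local times. Since $y_{i-1}$ has infinitely many ones, $p$ eventually equals $1$, and this happens at an even local time. Until then $u$ stays $0$. In the next step, $(u,v)$ changes from $(0,0)$ to $(1,1)$, and it never changes again. \hfill$\blacksquare$

\smallskip
Applying the claim for $i=n,\dots,1$ shows that the system converges to the all-one configuration.
\end{proof}

For the second part of Theorem~\ref{thm:conv}, consider a network whose underlying graph is a forest. Each strongly connected component is then a tree with arcs in both directions. If it has at least three nodes, it contains a node of in-degree at least $2$. So the following slight extension of the known argument for acyclic networks~\cite{Rosenkrantz} completes the proof.

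\begin{proposition}\label{prop:easy}
\conv\ is solvable in polynomial time if every strongly connected component of the network has at most two nodes.
\end{proposition}

\begin{proof}
Consider a run that converges. If all outside in-neighbours of a component are constant from time $t$ on, then the component evolves as an autonomous system with at most four configurations. It is therefore constant from time $t+3$ on. By induction along a topological order, an $n$-node system that converges does so within $3n$ steps, which we can simulate.
\end{proof}

If pairs of opposite arcs are forbidden, Proposition~\ref{prop:easy} covers all networks of treewidth $1$. In that setting \conv\ is \PSPACE-complete at treewidth $2$ and in-degree $2$. Indeed, realise the cascade from Theorem~\ref{thm:cascade}(b) as a directed path and append two nodes that copy their in-neighbour. Add a control node as in~\cite{Eiben}, which becomes permanently $1$ once both copying nodes are $1$, and then forces all cascade nodes to $1$. If the three new nodes start at $0$, the system converges exactly when $\Phi$ is true.

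\section{Convergence Guarantee on Trees}

A cascade keeps its program in its initial bits, over which we have no control in \allconv. We therefore let a counter restore these bits periodically. This needs nodes with more memory, which we obtain from pendant paths. The next lemma is a version of the usual folding construction for linear hybrid cellular automata (see~\cite{Cattell} for background). We include its short proof. A \emph{two-sided run} is a sequence of configurations indexed by $\mathbb{Z}$, each followed by its successor.

\begin{lemma}\label{lem:leg}
For every $k\ge1$ there is a path $L_k$ on $k$ nodes, with linear local functions, that has the following property. Let its first node be attached to a node with states $a[t]$. In every two-sided run, the state of $L_k$ at time $t$ is a fixed linear function of $a[t-1],\dots,a[t-k]$, and in the state of its first node $a[t-k]$ has coefficient $1$.
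\end{lemma}

\begin{proof}
Consider $k\times k$ tridiagonal matrices over $\mathbb{F}_2$ whose entries next to the diagonal are all $1$. We first construct a nilpotent one, $J_k$, for every $k$. Let $J_1=(0)$. If $J_k$ has diagonal $d_1,\dots,d_k$, give $J_{2k}$ and $J_{2k+1}$ the diagonals
\[
d_1,\dots,d_{k-1},\,d_k+1,\,d_k+1,\,d_{k-1},\dots,d_1
\qquad\text{and}\qquad
d_1,\dots,d_k,\,0,\,d_k,\dots,d_1 .
\]
Let $J$ be either matrix. It commutes with the reversal $s\mapsto\bar s$ of vectors. Let $V$ be the space of vectors of the form $(s,\bar s)$ or $(s,0,\bar s)$, respectively. On $V$, the matrix $J$ acts as $J_k$ acts on $s$, so $J^kV=0$. For any vector $x$ we have $x+\bar x\in V$, so $J^kx$ equals its own reversal. Then $J^{k+1}x\in V$, and hence $J^{2k+1}x=0$.

Let $L_k$ evolve by $s[t+1]=J_ks[t]+a[t]e_1$. Since $J_k$ is nilpotent, we have $J_k^k=0$, and thus
\[
s[t]=\sum_{i=1}^k a[t-i]\,J_k^{\,i-1}e_1 .
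\]
The vector $J_k^{k-1}e_1$ has last entry $1$ and lies in the kernel of $J_k$. A kernel vector with first entry $0$ is zero, as one sees row by row. So the first entry of $J_k^{k-1}e_1$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A SyDS is a yes-instance of \allconv\ if and only if all its periodic two-sided runs are constant. We start from the cascade in Theorem~\ref{thm:cascade}(b), with $n$ nodes.

\paragraph{A chain of four-state automata.}
Let $m=2n+2$. We define automata $1,\dots,m$, each with a state $s_j\in\{0,1\}^2$ consisting of a \emph{flag} and a \emph{bit}. A \emph{run of the chain} is a family of states with
\[
s_0[T]=(1,0),\qquad s_j[T]=F_j\bigl(s_{j-1}[T],\,s_j[T-1]\bigr)\qquad(T\in\mathbb{Z},\ 1\le j\le m).
\]
If $s_{j-1}[T]=(\rho,\beta)$ and the bit of $s_j[T-1]$ is $b$, then the value of $F_j$ is
\begin{itemize}
\item $(\rho\wedge b,\ \rho+b)$ for $j\le n+1$;
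\item $\bigl(\rho,\ g_i(\beta,\ite{\rho}{\varepsilon_i}{b})\bigr)$ for $j=n+1+i$ and $1\le i\le n$, with $\beta$ replaced by $0$ if $i=1$;
\item $(0,\beta)$ for $j=m$, except that $F_m$ is \emph{undefined} if $\rho=0$ and $\beta=b=1$.
\end{itemize}
Each of the first $n+1$ automata passes on every second flag it receives. So automaton $n+1$ raises its flag exactly once every $2^{n+1}$ steps. This flag restarts the cascade simulated by the next $n$ automata. Hence the bits of automaton $m-1$ repeat the word $y_n[0]\cdots y_n[2^{n+1}-1]$ forever.

The tuple $(y_1[t],\dots,y_n[t])$ determines all later tuples and takes at most $2^n$ values. So if $y_n$ contains two consecutive ones, then this word already does. It follows that the chain has no run if $\Phi$ is true. If $\Phi$ is false, then the chain has a periodic run: the first $m-1$ automata form a finite deterministic system and so have one, and $F_m$ is defined along it.

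\paragraph{The Boolean system.}
Take a path of \emph{hubs} $a_1,\dots,a_m$ with arcs in both directions. Attach private copies of $L_1,\dots,L_{26}$ to each hub, again with arcs in both directions. The underlying graph is a tree of maximum degree $28$. By Lemma~\ref{lem:leg}, in a two-sided run a hub can recover its $26$ previous states from the first nodes of its pendant paths, by solving a triangular system. We may therefore define its local function in terms of the neighbouring hubs and its \emph{window}, the word of its last $27$ states.

Define \emph{code words} of length $9$ by
\[
\operatorname{code}_j(\rho,\beta)=1\,1\,0\,(j\bmod2)\,0\,\rho\,0\,\beta\,0,
\]
and call $j\bmod 2$ the \emph{parity} of the code word. A two-sided word is \emph{well-formed} if it is a concatenation of code words of alternating parity. A finite word is \emph{legal} if it occurs in a well-formed word. In a well-formed word, $11$ occurs exactly at the beginnings of code words. So a legal window determines the position of the next letter in its code word, the parity of that code word, and the two preceding code words. The next state of $a_j$ is defined as follows.
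\begin{enumerate}
\item If the window is not legal, the next state is $1$.
\item If the next letter belongs to a code word of parity $(j-1)\bmod 2$, the hub is \emph{receiving}. It copies the state of $a_{j-1}$. The hub $a_1$ instead takes the appropriate letter of $\operatorname{code}_0(1,0)$.
\item Otherwise the hub is \emph{sending}. If the two preceding code words are $\operatorname{code}_j(s')\operatorname{code}_{j-1}(s)$, it takes the appropriate letter of $\operatorname{code}_j(F_j(s,s'))$. There are two exceptions, in which it takes $1$: when $F_j(s,s')$ is undefined, and when the next letter is the fifth of its code word, $j<m$, and $a_{j+1}$ is in state $1$.
\end{enumerate}
As in Kari's work on nilpotency~\cite{Kari}, any error will spread through the whole system.

\paragraph{Correctness.}
Consider a periodic two-sided run. We claim that the state sequence of each hub is either well-formed or constantly $1$. Suppose first that all its factors of length $18$ are legal. Then $11$ occurs arbitrarily early, and each occurrence starts two consecutive code words of opposite parity. So the sequence is well-formed. Otherwise, some illegal factor of length $18$ stays in the window for ten consecutive steps, and the hub produces $111$. A window ending in $111$ is illegal, so the hub remains $1$ from then on. By periodicity it is constantly $1$.

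A well-formed hub cannot be adjacent to a constant one. If $a_{j-1}$ is constantly $1$, then $a_j$ receives nine ones. If $a_{j+1}$ is constantly $1$, then $a_j$ sends a word whose fifth letter is $1$. Hence either all hubs are constant or all are well-formed. In the first case, the whole run is constant by Lemma~\ref{lem:leg}. In the second case, each word received by $a_j$, for $j>1$, occurs in the sequence of $a_{j-1}$, starts with $11$, and has parity $(j-1)\bmod 2$. It is therefore a word sent by $a_{j-1}$. Both kinds of words recur every $18$ steps, and no undefined value of $F_j$ is met. So the sent words form a run of the chain. Thus, if $\Phi$ is true, every periodic run of the SyDS is constant.

If $\Phi$ is false, take a periodic run of the chain. Let $a_j$ spell $\operatorname{code}_{j-1}(s_{j-1}[T])$ starting at time $18T+10j-9$, and $\operatorname{code}_j(s_j[T])$ starting at time $18T+10j$. Give the pendant paths the states prescribed by the formula in the proof of Lemma~\ref{lem:leg}. Each received word lags one step behind the corresponding sent word. In particular, when $a_j$ is about to send a fifth letter, $a_{j+1}$ holds the third letter, which is $0$. So no exception applies, and we obtain a periodic run of the SyDS that is not constant.
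\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:reach} and~\ref{thm:conv} show that long paths alone make \reach\ and \conv\ intractable. A subgraph-closed class of undirected graphs either contains all paths or has bounded treedepth, and both problems are fixed-parameter tractable with respect to treedepth~\cite[Theorem~2]{Eiben}. We thus obtain a dichotomy for networks whose underlying graph is restricted to such a class: both problems are solvable in polynomial time if the class has bounded treedepth, and are \PSPACE-complete otherwise.

Two cases are not settled by our results. The first is \allconv\ on paths; we have not tried to optimise the degree bound in Theorem~\ref{thm:all}, but its proof needs branching. The second is \conv\ at in-degree $1$ when the network contains a long directed cycle.

\end{document}
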